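\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bL}{\mathbb L}
\newcommand{\bK}{\mathbf K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator{\Perf}{Perf}
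\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[$\lambda$-ring structures on arbitrary stacks]{$\lambda$-ring structures on the K-theory of arbitrary algebraic stacks, and Adams operations in negative degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the higher K-groups of perfect complexes on any algebraic stack, with supports in any closed substack, are $\lambda$-algebras over the Grothendieck ring. Neither smoothness, nor finiteness, nor the resolution property is needed, and the result holds for derived stacks and for relative K-groups. We also show that this structure does not extend to negative degrees, and we measure the failure: for odd $k$, the $k$-th Adams operation on $K_{-n}$ has denominator exactly $k^{\lfloor n/2\rfloor}$.
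\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction.}

The Adams operations on the K-theory of a scheme rest on the identities satisfied by exterior powers. Joshua and Pelaez \cite{JP} carried this structure over to algebraic stacks. For a smooth stack of finite type over a regular Noetherian base, they show that the higher K-groups with supports are pre-$\lambda$-algebras, and that the remaining identities hold if the stack has the resolution property. Smoothness serves to reduce higher K-groups to relative Grothendieck groups. The resolution property serves to replace perfect complexes by complexes of vector bundles. In this paper we remove all of these hypotheses. Singular stacks also have negative K-groups, and we investigate how much of the structure survives there.

\begin{definition}\label{def.lambda}
A {\it $\lambda$-ring} is a commutative ring $R$ with maps $\lambda^k:R\to R$, $k\ge0$, such that $\lambda^0=1$, $\lambda^1=\mathrm{id}$, $\lambda^k(1)=0$ for $k>1$, and
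\begin{gather*}
\lambda^k(x+y)=\textstyle\sum_i\lambda^ix\cdot\lambda^{k-i}y,\qquad
\lambda^k(xy)=P_k(\lambda^1x,\dots,\lambda^kx;\lambda^1y,\dots,\lambda^ky),\\
\lambda^k\lambda^lx=P_{k,l}(\lambda^1x,\dots,\lambda^{kl}x),
\end{gather*}
where $P_k$ and $P_{k,l}$ are the usual universal polynomials. An $R$-algebra $I$ without unit is a {\it $\lambda$-algebra} over $R$ if $R\oplus I$ is a $\lambda$-ring in which $R$ is a $\lambda$-subring and $I$ is a $\lambda$-ideal. These notions agree with \cite[Definition 1.1]{JP}. The Adams operations $\psi^k$ are the Newton polynomials in the $\lambda^i$.
\end{definition}

For a stack $X$ and a closed substack $Z$, let $K(X)$ and $K_Z(X)$ be the K-theory spaces of perfect complexes on $X$ and of those supported on $Z$. Let $\bK(X)$ and $\bK_Z(X)$ be the corresponding non-connective spectra.

\begin{theorem}\label{mainthm}
Let $X$ be any algebraic stack, or more generally any derived prestack, and let $Z$ be a closed substack.
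\begin{enumerate}[\rm(i)]
\item $\pi_0K(X)$ is a $\lambda$-ring, in which $\lambda^k$ sends the class of a perfect complex to the class of its $k$-th derived exterior power.
\item For each $n\ge0$, $\pi_nK_Z(X)$ is a $\lambda$-algebra over $\pi_0K(X)$, compatibly with pull-backs. For $n>0$ its product is zero, and $\lambda^k$ is additive for $k\geq1$.
\item Let $f:X'\to X$ be any morphism. Then {\rm(ii)} holds for the homotopy groups of the fiber of $K_Z(X)\to K_{f^{-1}Z}(X')$, and the maps in the associated long exact sequence commute with the $\lambda^k$, $k\ge1$.
\item The $\psi^k$ are endomorphisms of the graded ring $\pi_*K(X)\oplus\pi_*K_Z(X)$, and $\psi^k\psi^l=\psi^{kl}$.
\end{enumerate}
\end{theorem}

The range $n\ge0$ cannot be enlarged, as the next theorem shows. We call an element of $\pi_i\bK_Z(X)\otimes\Q$ {\it integral} if it lies in the image of $\pi_i\bK_Z(X)$.

\begin{theorem}\label{negthm}
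Let $X$ range over the quasi-compact and quasi-separated algebraic stacks, and $Z$ over their closed substacks.
\begin{enumerate}[\rm(i)]
\item Each $\psi^k$ extends to a natural endomorphism of the graded ring $(\pi_*\bK(X)\oplus\pi_*\bK_Z(X))[1/k]$. On affine schemes this is the only natural multiplicative extension.
\item For $n\ge1$, let $d(k,n)$ be the least positive integer $d$ such that $d\,\psi^k(x)$ is integral for all $X$, $Z$ and $x\in\pi_{-n}\bK_Z(X)$. If $k$ is odd, or if $n\equiv0,1,6,7\pmod 8$, then
\[d(k,n)=k^{\lfloor n/2\rfloor}.\]
In all cases $k^{\lfloor n/2\rfloor}$ divides $d(k,n)$, and $d(k,n)$ divides $2^ak^{\lfloor n/2\rfloor}$, where $2^a$ is the largest power of $2$ dividing $k$.
\item For each $n\ge1$ there is an affine scheme $X$ of finite type over $\mathbb C$ such that $\pi_{-n}\bK(X)$ has no $\lambda$-algebra structure with zero product inducing these Adams operations.
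\end{enumerate}
\end{theorem}

\begin{remark}
The construction of $\psi^k$ on $\pi_{-n}$ involves division by $k^n$, so (ii) says that about half of this denominator cancels. We do not determine the exact power of $2$ in $d(k,n)$ when $k$ is even and $n\equiv2,3,4,5\pmod8$.
\end{remark}

The methods are as follows. Barwick, Glasman, Mathew and Nikolaus \cite{BGMN} showed that polynomial functors act on K-theory spaces. This provides the operations $\lambda^k$, and it is the main external input. We show that the Grothendieck ring of strict polynomial functors in several variables acts on the functor $K$ itself, and we handle supports by means of a category of arrows. The identities then follow from identities between characters. This last reduction is the idea used for vector bundles by Gillet and Soul\'e \cite{GS} and by Harris, K\"ock and Taelman \cite{HKT}.

For Theorem \ref{negthm} we express $\psi^p$ through the cyclic $p$-th power, following Atiyah \cite{At} (see also \cite{BMTW}). Modulo induced objects, the cyclic power commutes with suspension. This places the obstruction to integrality in the homology of a lens space, where we can bound its order.

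Here is how these results relate to earlier work.

\smallskip
$\bullet$ Theorem \ref{mainthm}(i),(ii) is \cite[Theorem 1.2]{JP} without its hypotheses on the stack. On smooth stacks there is only one natural way to extend the derived exterior powers to K-theory (Proposition \ref{unique}).

\smallskip
$\bullet$ The $\lambda$-ring identities are proved in \cite{HKT} for quasi-compact schemes, by K\"ock and Zanchetta \cite{KZ} for schemes with a group action, and by K\"ock and Turner \cite{KT} for relative K-groups of schemes. These results concern the K-theory of vector bundles, which need not agree with that of perfect complexes when the resolution property fails. For fairly general schemes, \cite{KZ} also identifies the operations of \cite{BGMN} with the classical ones.

\smallskip
$\bullet$ The construction in Theorem \ref{negthm}(i) is the known one for rings, by way of the fundamental theorem (see \cite{We}). We know of no earlier determination of the denominators, even for commutative rings. The cofiber $\Phi$ used in section 6 is modelled on the geometric fixed points of a norm. Norms in equivariant K-theory are studied by Hilman \cite{Hi}; we prove directly the statement we need.

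\smallskip
The paper is laid out as follows. Section 2 recalls the results we quote, and section 3 constructs derived polynomial functors. Theorem \ref{mainthm} is proved in section 4. Section 5 proves Theorem \ref{negthm}(i). Sections 6 and 7 prove the upper bound for $d(k,n)$. The examples in section 8 give the lower bound and Theorem \ref{negthm}(iii).

\smallskip
{\bf Notation.} We use $\infty$-categories, and we enlarge the universe when necessary so that the stable categories we consider are small. The space of objects of $\sC$ is $\iota\sC$. Tensor products of stable categories are idempotent completed. For idempotent complete $\sC$ we have $K(\sC)=\Omega^\infty\bK(\sC)$.

\section{\bf K-theory and polynomial functors: a quick review}

A {\it derived prestack} $X$ is a functor from animated (that is, simplicial) commutative rings to spaces. We put $\Perf(X)=\lim_{\Spec R\to X}\Perf(R)$. For an algebraic stack, descent identifies this with the usual category of perfect complexes. If $Z$ is a closed substack with open complement $U$, then $\Perf_Z(X)$ is the kernel of $\Perf(X)\to\Perf(U)$.

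A functor between stable categories is {\it polynomial} if it is $d$-excisive for some $d$. A functor on an additive category has {\it degree $\le d$} if its $(d+1)$-st cross effect vanishes.

\begin{theorem}[{\cite[Theorem 1.1 and the paragraph after it, Proposition 2.15, Theorem 2.19, Lemma 2.21]{BGMN}}]\label{bgmn}
\leavevmode
\begin{enumerate}[\rm(i)]
\item The functor $K$ and the transformation $\iota\to K$ extend from idempotent complete stable categories and exact functors to the same categories and polynomial functors.
\item Let $\cA$ be an additive $\infty$-category and $\sD$ an idempotent complete stable category. Restriction to $\cA$ is an equivalence from the $d$-excisive functors on the idempotent completed stable envelope of $\cA$, with values in $\sD$, to the functors $\cA\to\sD$ of degree $\le d$.
\item Suppose an additive subcategory $\cA$ generates $\sC$ as a thick subcategory. If a polynomial functor $\sC\to\sD$ sends $\cA$ into a thick subcategory $\sD'$, then it sends $\sC$ into $\sD'$.
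\end{enumerate}
\end{theorem}

In \cite{BGMN}, (ii) and (iii) are stated before idempotent completion. The form above follows because functors preserve retracts.

\begin{lemma}\label{product}
The map $K(\sC)\times K(\sD)\to K(\sC\otimes\sD)$ induced by the $2$-excisive functor $\sC\times\sD\to\sC\otimes\sD$ is naturally homotopic to the usual product.
\end{lemma}

\begin{proof}
Both maps are natural for exact functors, and both restrict to the evident map on $\iota\sC\times\iota\sD$. The universal property of K-theory (see \cite{BGT} and \cite[section 1]{BGMN}) gives $\Map(K,W)\simeq\Map(\iota,W)$ whenever the space-valued functor $W$ preserves finite products, is grouplike, and splits semiorthogonal decompositions. These conditions hold for $K(\sC\otimes\sD)$ in each variable, and they are stable under limits. So we may apply the universal property in one variable and then in the other.
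\end{proof}

Let $\cF$ be the category of finitely generated free abelian groups. Let $\Pol_r$ be the exact category of {\it strict polynomial functors} $\cF^r\to\cF$. These are the functors given on morphisms by polynomials of bounded degree with integer coefficients, so they make sense over any commutative ring. Each is a finite sum of multi-homogeneous functors. Each has a character, which is a symmetric function in $r$ sets of variables.

Let $A_d=\Gamma^d\mathrm{End}(\Z^d)$ be the integral Schur algebra. We use the following standard facts; see \cite{ABW}, \cite{AB}, \cite{Kr1} and \cite[sections 6 and 7]{Kr2}.
\begin{itemize}
\item[(S1)] Evaluation at $(\Z^{d_1},\dots,\Z^{d_r})$ identifies the functors of multi-degree $(d_1,\dots,d_r)$ with the lattices over $A_{d_1}\otimes\dots\otimes A_{d_r}$. For $V\in\cF$, the right $A_d$-module $\Gamma^d\Hom(\Z^d,V)$ is finitely generated and projective.
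\item[(S2)] The bimodule $A_d$ has a finite filtration with quotients $\Delta_\mu\otimes\Delta'_\mu$, where $\mu$ runs over the partitions of $d$, and $\Delta_\mu$, $\Delta'_\mu$ are the left and right Weyl modules. These are lattices with finite resolutions by finitely generated projective modules. The character of $\Delta_\mu$ is the Schur function $s_\mu$.
\end{itemize}
In particular, $A_d$ has a finite resolution by finitely generated projective bimodules. The next result is a variant of \cite[Theorem 4.2]{GS} and \cite[Theorem 8.5]{HKT}.

\begin{proposition}\label{characters}
The character is an isomorphism from the ring $K_0(\Pol_r)$ to the ring of symmetric functions in $r$ sets of variables.
\end{proposition}

\begin{proof}
Fix a multi-degree, and let $A$ be the corresponding tensor product of Schur algebras. By the resolution theorem, lattices over $A$ and finitely generated $A$-modules have the same Grothendieck group. Let $\mu$ run over $r$-tuples of partitions. For a lattice $M$, (S2) filters $M=A\otimes^{\bL}_AM$ with quotients $\Delta_\mu\otimes(\Delta'_\mu\otimes_A^{\bL}M)$. The second factor is a perfect complex of abelian groups, so $[M]$ is an integral combination of the $[\Delta_\mu]$. The characters of the $\Delta_\mu$ form a basis of the symmetric functions of this multi-degree.
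\end{proof}

\section{\bf Derived polynomial functors on perfect complexes}

We allow coefficients in an additive category, since section 6 will need them. A {\it flat category} is a small idempotent complete additive category whose morphism groups are torsion free. Tensor products and quotients of flat categories are tacitly closed under finite sums and summands. For an animated ring $R$, let $R\otimes\cA$ have the objects of $\cA$ and the mapping spaces $R\otimes\cA(a,b)$. Let $\Perf(R\otimes\cA)$ be its idempotent completed stable envelope. Thus $\Perf(R\otimes\cF^r)=\Perf(R)^r$.

\begin{definition}
A {\it law} $\cA\rightsquigarrow\cB$ of degree $\le d$ is a family of functors $R\otimes\cA\to\Perf(R\otimes\cB)$ of degree $\le d$, natural in the finitely generated polynomial ring $R$ over $\Z$.
\end{definition}

\begin{proposition}\label{extension}
Consider the families of $d$-excisive functors $\Perf(R\otimes\cA)\to\Perf(R\otimes\cB)$ that are natural in all animated rings $R$. Restriction is an equivalence from the $\infty$-category of such families to the $\infty$-category of laws of degree $\le d$.
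\end{proposition}

\begin{proof}
The $\infty$-category of natural families is the limit, over the twisted arrows $R\to R'$, of the categories $\Fun(\Perf(R\otimes\cA),\Perf(R'\otimes\cB))$; see \cite[Proposition 5.1]{GHN}. The transition functors are given by composition with exact functors, so they preserve $d$-excisiveness. Apply Theorem \ref{bgmn}(ii) to each term. This identifies our families with the natural families of functors $R\otimes\cA\to\Perf(R\otimes\cB)$ of degree $\le d$, for $R$ animated.

The category $R\otimes\cA$ is presented by the simplicial space
\[[m]\mapsto\coprod_{a_0,\dots,a_m}\ \prod_{i=1}^mR\otimes\cA(a_{i-1},a_i),\]
which commutes with sifted colimits in $R$. Hence $R\mapsto R\otimes\cA$ is left Kan extended from finitely generated polynomial rings \cite[Proposition 5.5.8.15]{Lu}. So natural transformations out of it are the same as natural transformations out of its restriction to these rings. Finally, the degree can be tested at $R=\Z$, because every object of $R\otimes\cA$ comes from $\cA$ and cross effects commute with base change.
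\end{proof}

We write $\bL F$ for the extension of a law $F$. By the proposition, $\bL$ preserves cofiber sequences and retracts. By its uniqueness assertion, $\bL$ commutes with composition, and it sends projections, direct sums and tensor products to the functors of the same names.

Put $\Perf(X;\cA)=\lim_{\Spec R\to X}\Perf(R\otimes\cA)$. For a finite poset $I$, a law of degree $\le d$ gives a functor
\[\bL F:\Fun(I,\Perf(X;\cA))\to\Fun(I,\Perf(X;\cB)),\]
natural in $X$ and $I$. It is $d$-excisive, because finite colimits are computed pointwise.

Each $F\in\Pol_r$ is a law $\cF^r\rightsquigarrow\cF$. A short exact sequence in $\Pol_r$ is split on each object, so it is a cofiber sequence of laws. The {\it derived exterior power} is $\bL\Lambda^k$.

\section{\bf The lambda-ring structure on higher K-theory: Proof of Theorem \ref{mainthm}}

\begin{definition}
An {\it admissible category} on a prestack $X$ consists of a finite poset $I$ and a thick subcategory $\sE\subset\Fun(I,\Perf(X))$ such that $\bL F(\sE^r)\subset\sE$ for all $r\ge0$ and $F\in\Pol_r$. A morphism $\sE\to\sE'$ consists of maps $X'\to X$ and $I'\to I$ whose pull-back sends $\sE$ into $\sE'$. We denote the resulting $\infty$-category by $\mathfrak E$.
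\end{definition}

An admissible category contains the unit and is closed under tensor products. So $K$ is a functor from $\mathfrak E$ to commutative ring spaces.

\begin{theorem}\label{universal}
For every functor $T$ from $\mathfrak E$ to spaces, the ring $[T,K]$ of homotopy classes of natural transformations is a $\lambda$-ring, with $\lambda^k$ induced by $\bL\Lambda^k$. In particular, $\pi_0\lim_iK(\sE_i)$ is a $\lambda$-ring for every diagram in $\mathfrak E$.
\end{theorem}

\begin{proof}
For $F\in\Pol_r$, the functors $\bL F:\sE^r\to\sE$ are polynomial and natural in $\sE$. By Theorem \ref{bgmn}(i) they induce an element $F_*\in[K^r,K]$. The assignment $F\mapsto F_*$ preserves projections and composition. It sends the constant functor $\Z$ to the unit and $\oplus$ to the sum. By Lemma \ref{product} it sends $\otimes$ to the product.

A short exact sequence $0\to F'\to F\to F''\to0$ gives a natural polynomial functor from $\sE^r$ to the category $S_2\sE$ of cofiber sequences in $\sE$. Compose it with the three exact functors $S_2\sE\to\sE$. The additivity theorem, which is natural in $\sE$, then gives $F_*=F'_*+F''_*$. We thus obtain ring homomorphisms $K_0(\Pol_r)\to[K^r,K]$. By Proposition \ref{characters}, $F_*$ depends only on the character of $F$.

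Put $\lambda^k=(\Lambda^k)_*$, and let $e_i$ and $e'_i$ be the elementary symmetric functions in two sets of variables. The functors
\[\Lambda^k(V\oplus W),\qquad\Lambda^k(V\otimes W),\qquad\Lambda^k\Lambda^lV\]
have characters $\sum_ie_ie'_{k-i}$, $P_k(e;e')$ and $P_{k,l}(e)$; for the last two this is the definition of the universal polynomials. Hence the three displayed identities of Definition \ref{def.lambda} hold in $[K^2,K]$, $[K^2,K]$ and $[K,K]$. The other identities follow from $\Lambda^0=\Z$, $\Lambda^1=\mathrm{id}$, and $\Lambda^k\Z=0$ for $k>1$. Now compose with maps out of $T$. For the last assertion, take $T$ to be a colimit of corepresentable functors.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mainthm}}]
(i) Take $\sE=\Perf(X)$. The formula on classes of complexes is the naturality of $\iota\to K$.

(ii) Let $\sE=\sE(X,Z)$ be the category of arrows $V\to W$ in $\Perf(X)$ that are equivalences over $U=X-Z$. It is admissible, since each $\bL F$ commutes with restriction to $U$. There are morphisms $\Perf(X)\to\sE\to\Perf(X)$ in $\mathfrak E$, given by identity arrows and by the source of an arrow. The identity arrows and the arrows $0\to W$ form a semiorthogonal decomposition of $\sE$. Therefore
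\begin{equation}\label{splitting}
\bK(\sE)\simeq\bK(X)\oplus\bK_Z(X),
\end{equation}
and the second summand is the fiber of the source map. Its product and its $\bK(X)$-module structure are the usual ones. This proves (ii) for $n=0$.

For $n>0$, apply Theorem \ref{universal} to the constant diagram indexed by the sphere $S^n$. We find that $\pi_0\Map(S^n,K(\sE))=\pi_0K(\sE)\oplus\pi_nK(\sE)$ is a $\lambda$-ring. It contains $\pi_0K(X)$ as a $\lambda$-subring. The group $\pi_nK_Z(X)$ is the intersection of the kernels of the $\lambda$-homomorphisms to $\pi_0K(\sE)$ and to $\pi_0\Map(S^n,K(X))$, so it is a $\lambda$-ideal. Its product vanishes because the reduced diagonal of $S^n$ is null. The addition formula then shows that $\lambda^k$ is additive on it. All these constructions are natural in $(X,Z)$.

(iii) Let $\sE'=\sE(X',f^{-1}Z)$. The space $K(\sE)\times_{K(\sE')}K(\sE)$ is a limit as in Theorem \ref{universal}. Its first projection to $K(\sE)$ is split by the diagonal, and the fiber of this projection is the fiber of $K(\sE)\to K(\sE')$. As in (ii), the relative groups with supports are intersections of kernels of $\lambda$-homomorphisms, and $\pi_0K(X)$ is a $\lambda$-subring. For $k\ge1$ we have $\bL\Lambda^k(0)=0$, so $\lambda^k$ is a natural pointed self-map of $K$. It therefore acts on the long exact sequence.

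(iv) In any $\lambda$-ring the $\psi^k$ are ring endomorphisms with $\psi^k\psi^l=\psi^{kl}$. It remains to consider $x\in\pi_mK(\sE)$ and $y\in\pi_nK(\sE)$ with $m,n>0$. Pull-back along $S^m\times S^n\to S^{m+n}$ embeds $\pi_{m+n}K(\sE)$ in the $\lambda$-ring $\pi_0\Map(S^m\times S^n,K(\sE))$. It commutes with $\psi^k$ and sends $xy$ to $\mathrm{pr}_1^*x\cdot\mathrm{pr}_2^*y$. So $\psi^k(xy)=\psi^k(x)\psi^k(y)$. This argument applies to every admissible category.
\end{proof}

We close the section by showing that the operations are unique when K-theory is homotopy invariant, as it is for the stacks of \cite{JP} (see \cite[section 2]{JP}). The argument is the algebraic analogue of one used by Blanc \cite{Bl} for semi-topological K-theory. Let $\Delta^\bullet$ be the algebraic simplices, and put $\sC_m=\Perf_{Z\times\Delta^m}(X\times\Delta^m)$.

\begin{proposition}\label{unique}
Suppose that $K(\sC_0)\to K(\sC_m)$ is an equivalence for all $m$. Then $|\iota\sC_\bullet|\to|K(\sC_\bullet)|\simeq K_Z(X)$ is an equivalence. Hence, for $k\ge1$, every self-map of the simplicial space $K(\sC_\bullet)$ that extends $\bL\Lambda^k$ on $\iota\sC_\bullet$ induces $\lambda^k$ on $K_Z(X)$.
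\end{proposition}

\begin{proof}
Let $W_n=|[m]\mapsto\iota S_n\sC_m|$, where $S_\bullet$ is Waldhausen's construction. An object of $S_n\sC$ amounts to an object of $S_{n-1}\sC$ with last term $V$, an object $Q$, and a map $\epsilon:Q\to V[1]$. Replacing $\epsilon$ by $t\epsilon$ is an $\mathbb A^1$-homotopy from the identity to the functor that splits off $Q$. So $W_n\simeq W_{n-1}\times W_1$, and $W_1$ is a monoid with bar construction $W_\bullet$. It is grouplike, since the cone of $t:V\to V$ joins $V\oplus V[1]$ to $0$. Thus $W_1\simeq\Omega|W_\bullet|$. The connected spaces $|\iota S_\bullet\sC_m|$ are independent of $m$ by hypothesis. Therefore $|W_\bullet|\simeq|\iota S_\bullet\sC_0|$.
\end{proof}

\section{\bf Adams operations on negative K-theory}

\subsection*{Standing hypothesis}
From now on $X$ is a quasi-compact and quasi-separated algebraic stack, not derived, and $\sE$ is an admissible category on $X$. By \eqref{splitting} and naturality, it suffices to prove Theorem \ref{negthm}(i) and the upper bound in (ii) for $\bK(\sE)$. For a flat category $\cA$, put $\sE\otimes\cA=\sE\otimes_{\Perf(\Z)}\Perf(\cA)$. We define $\sE[t]$, $\sE[t^{-1}]$ and $\sE[t^\pm]$ by taking for $\cA$ the finitely generated projective modules over $\Z[t]$, $\Z[t^{-1}]$ and $\Z[t,t^{-1}]$.

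\begin{lemma}\label{embedding}
The functor $\sE\otimes\cA\to\Fun(I,\Perf(X;\cA))$ is fully faithful. The categories $\sE[t]$, $\sE[t^{-1}]$ and $\sE[t^\pm]$ are admissible on $X\times\mathbb A^1$, $X\times\mathbb A^1$ and $X\times\mathbb G_m$, respectively.
\end{lemma}

\begin{proof}
On generators, the map of mapping spectra is a finite limit of maps
\[R\Gamma(X,V^\vee\otimes W)\otimes\cA(a,b)\to R\Gamma(X,V^\vee\otimes W\otimes\cA(a,b)),\qquad V,W\in\Perf(X).\]
The group $\cA(a,b)$ is a filtered colimit of objects of $\cF$, and $V^\vee\otimes W$ is bounded. Computing $R\Gamma$ with a smooth hypercover by affine schemes shows that it commutes with uniformly bounded filtered colimits. So these maps are equivalences. The three categories are generated by pull-backs of objects of $\sE$, so they are admissible by Theorem \ref{bgmn}(iii).
\end{proof}

Let $\{t\}\in K_1(\Z[t^\pm])$ be the class of the unit $t$. The fundamental theorem gives natural exact sequences
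\begin{equation}\label{bass}
\pi_i\bK(\sE[t])\oplus\pi_i\bK(\sE[t^{-1}])\to\pi_i\bK(\sE[t^\pm])\xrightarrow{\ \partial\ }\pi_{i-1}\bK(\sE)\to0.
\end{equation}
Here $\partial$ is $\pi_*\bK(\sE)$-linear and $\partial(x\{t\})=x$. The proof of \cite[Theorem 6.6]{TT} applies, after tensoring the standard cover of $\mathbb P^1_\Z$ with $\sE$.

\begin{proposition}\label{adams}
The operation $\psi^k$ extends uniquely to a natural endomorphism of the graded ring $\pi_*\bK(\sE)[1/k]$. It satisfies $\partial\psi^k=k\psi^k\partial$, and $\psi^k\psi^l=\psi^{kl}$ after inverting $kl$.
\end{proposition}

\begin{proof}
In $\pi_0\Map(S^1,K(\Z[t^\pm]))$, the element $1+\{t\}$ comes from a loop of free modules of rank one. So its higher exterior powers vanish, and $\psi^k(1+\{t\})=(1+\{t\})^k=1+k\{t\}$. Thus any natural multiplicative extension satisfies $\psi^k(x\{t\})=k\psi^k(x)\{t\}$. This gives uniqueness, and the argument stays within affine schemes if $\sE=\Perf(R)$.

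By \eqref{bass} and naturality, $\psi^k$ preserves $\ker\partial$ in every degree in which it is defined. So $\partial\psi^k=k\psi^k\partial$ holds in degrees $i\ge1$. For $i\le0$ we use this formula to define $\psi^k$ on $\pi_{i-1}$, by descending induction and for all $\sE$ at once. The result is natural and additive, and the composition rule follows by the same induction.

For multiplicativity, use induction on the sum of the negative parts of the degrees of $x$ and $y$. We may suppose that $y$ has negative degree, and write $y=\partial y'$. Then
\[\psi^k(xy)=k^{-1}\partial\psi^k(xy')=k^{-1}\partial(\psi^kx\cdot\psi^ky')=\psi^kx\cdot\psi^ky.\qedhere\]
\end{proof}

This proves Theorem \ref{negthm}(i).

\section{\bf The cyclic power and suspension}

Fix a prime $p$, and let $G=\Z/p$ act on $p$-th tensor powers by cyclic permutation. For a flat category $\cA$, let $\cP(\cA)$ be the following flat category. It is the full subcategory of $G$-equivariant objects of $\cA^{\otimes p}$ that is generated, under sums and summands, by the powers $a^{\otimes p}$ and the induced objects $\Ind b$, $b\in\cA^{\otimes p}$. For example, $\cP(\cF)$ consists of the summands of permutation lattices.

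Put
\[H(\cA)=\bK(\sE\otimes\cA),\qquad D(\cA)=H(\cA^{\otimes p})_{hG},\qquad M(\cA)=H(\cP(\cA)).\]
The functor $\Ind$ is $G$-invariant, so it defines the first map of a natural cofiber sequence
\begin{equation}\label{Phi}
D(\cA)\to M(\cA)\to\Phi(\cA)\xrightarrow{\ \delta\ }\Sigma D(\cA).
\end{equation}

Let $\cC$ be the category of free abelian groups of at most countable rank. Let $\cS$ be its quotient by the maps with finitely generated image. Both are flat. Write $\cS^n=\cS^{\otimes n}$.

\begin{lemma}\label{verdier}
Let $\cB'\subset\cB$ be a full inclusion of flat categories. Suppose that each object $c$ in a generating set of $\cB$ has an increasing sequence of summands $c(r)\in\cB'$, such that every map to $c$ from an object of $\cB'$ factors through some $c(r)$. Then $H(\cB')\to H(\cB)\to H(\cB/\cB')$ is a cofiber sequence, where $\cB/\cB'$ is the additive quotient.
\end{lemma}

\begin{proof}
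The ind-object $\colim_rc(r)$ is the colocalization of $c$ with respect to $\Perf(\cB')$. Hence, in the Verdier quotient of $\Perf(\cB)$, the mapping spectrum from $b\in\cB$ to $c$ is the cofiber of the injection $\colim_r\cB(b,c(r))\to\cB(b,c)$. This is the discrete group $(\cB/\cB')(b,c)$. So the idempotent completed quotient is $\Perf(\cB/\cB')$. Now tensor with $\sE$ and apply the localization theorem for $\bK$ \cite{BGT}.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{suspension}
The functors $H$, $D$, $M$ and $\Phi$ vanish on $\cC\otimes\cA$. For each such functor $\Psi$, the zero composite $\cA\to\cC\otimes\cA\to\cS\otimes\cA$ therefore gives a natural map $\sigma:\Sigma\Psi(\cA)\to\Psi(\cS\otimes\cA)$. This map is an equivalence for $\Psi=H$ and for $\Psi=\Phi$.
\end{proposition}

\begin{proof}
Let $\Theta:\cC\to\cC$ be the countable direct sum, so that $\Theta\cong\mathrm{id}\oplus\Theta$. The Eilenberg swindle shows that $H$, and hence $D$, vanishes on $\cC\otimes\cA$. On $\cP(\cC\otimes\cA)$ we have
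\[\Theta^{\otimes p}\cong(\mathrm{id}\oplus\Theta)^{\otimes p}\cong\mathrm{id}\oplus\Theta^{\otimes p}\oplus\Xi.\]
Since $G$ permutes the mixed terms freely, their sum $\Xi$ factors through $\Ind$. So $\Xi$ induces zero on $M(\cC\otimes\cA)$, and therefore so does the identity. Thus $M$ and $\Phi$ vanish as well. The assertion for $H$ follows from Lemma \ref{verdier}.

For $0\le j\le p$, let $\cT_j\subset(\cC\otimes\cA)^{\otimes p}$ be generated by the objects $c=c_1\otimes\dots\otimes c_p\otimes b$, with $b\in\cA^{\otimes p}$, in which at least $j$ of the $c_i$ have finite rank. Let $\cP_0=\cP(\cC\otimes\cA)$. For $j\ge1$, let $\cP_j\subset\cP_0$ be generated by $\Ind\cT_j$ and the powers $(c_1\otimes a)^{\otimes p}$ with $c_1$ of finite rank. Let $\Phi_j$ be the cofiber of $H(\cT_j)_{hG}\to H(\cP_j)$. Then $\Phi_0=0$ and $\Phi_p=\Phi(\cA)$.

We first check that Lemma \ref{verdier} applies to $\cT_{j+1}\subset\cT_j$ and to $\cP_{j+1}\subset\cP_j$, for $j<p$. Choose bases, and write $c_i=c_i^{\le r}\oplus c_i^{>r}$, where the first summand is spanned by the first $r$ basis vectors. Expand $c$ accordingly. Let $c(r)$ be the sum of the terms with at least $j+1$ factors of the first kind. A map to $c$ from a generator of $\cT_{j+1}$ is a finite sum of tensors in which at least $j+1$ factors have finitely generated image. So it lands in $c(r)$ for large $r$. For $\Ind c$ we use $\Ind c(r)$. The only other generators that are not already in $\cP_{j+1}$ are the powers $c=(c_1\otimes a)^{\otimes p}$, for $j=0$. For these, $c(r)$ is an equivariant summand. It is the sum of $(c_1^{\le r}\otimes a)^{\otimes p}$ and of objects in $\Ind\cT_1$, so it lies in $\cP_1$. This description also shows that a map in $\cP_j$ factors through $\cP_{j+1}$ exactly when its underlying map factors through $\cT_{j+1}$.

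Let $1\le j\le p-1$. Say that $c$ has type $J\subset G$ if $J$ is the set of positions with finite rank. A map between objects of distinct types $J$ and $J'$ of size $j$ factors through $\cT_{j+1}$, since $|J\cup J'|>j$. Hence $\cT_j/\cT_{j+1}$ is the product of its full subcategories $\mathcal Q_J$ on the objects of type $J$, for $|J|=j$. The group $G$ permutes these subsets freely. Since $\Hom(\Ind c,\Ind c')=\bigoplus_g\Hom(c,gc')$, induction identifies $\cP_j/\cP_{j+1}$ with the product of the $\mathcal Q_J$ over a set of orbit representatives. Therefore $H(\cT_j/\cT_{j+1})_{hG}\to H(\cP_j/\cP_{j+1})$ is an equivalence, and $\Phi_{j+1}\simeq\Phi_j$.

For $j=0$ we have $\cT_0/\cT_1=(\cS\otimes\cA)^{\otimes p}$. The functor $\cP_0/\cP_1\to\cP(\cS\otimes\cA)$ is faithful by the above, and it hits the generators. It is full on maps to or from induced objects, by adjunction. For maps between powers, we need that $(W^{\otimes p})^G\to(\overline W^{\otimes p})^G$ is onto for every surjection $W\to\overline W$ of torsion free groups. This holds because an invariant tensor comes from a finitely generated subgroup of $\overline W$, and the surjection splits over such a subgroup.

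We obtain a cofiber sequence $\Phi_1\to\Phi_0\to\Phi(\cS\otimes\cA)$ with $\Phi_1\simeq\Phi(\cA)$. This proves the assertion for $\Phi$.
\end{proof}

The formulas $a\mapsto a^{\otimes p}$ and $f\mapsto f^{\otimes p}$ define a law $N:\cA\rightsquigarrow\cP(\cA)$ of degree $p$, natural in $\cA$. Here we use that $G$-invariants commute with tensoring with a polynomial ring.

\begin{lemma}
Under the embeddings of Lemma \ref{embedding}, $\bL N$ sends $\sE\otimes\cA$ into $\sE\otimes\cP(\cA)$.
\end{lemma}

\begin{proof}
First let $\cA=\cF$. The Schur algebra $A=A_p$ acts on the object $P=(\Z^p)^{\otimes p}$ of $\cP(\cF)$. Put $F(V)=\Gamma^p\Hom(\Z^p,V)$. As an $A$-module, $P=Ae$ for the idempotent $e$ of weight $(1,\dots,1)$. So $F(V)\otimes_AP=F(V)e=V^{\otimes p}$.

Choose a finite resolution $Q_\bullet\to A$ by finitely generated projective bimodules. By (S1), $F(V)\otimes_AQ_\bullet\to F(V)$ is a split resolution of right $A$-modules. Hence $F(V)\otimes_AQ_\bullet\otimes_AP$ is a finite resolution of the law $N$ that splits on each object. Its terms are retracts of finite sums of the law $V\mapsto F(V)\otimes_\Z P$. For $V\in\sE$ we have $\bL F(V)\otimes P\in\sE\otimes\cP(\cF)$, and so $\bL N(V)\in\sE\otimes\cP(\cF)$.

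For general $\cA$, we get $\bL N(V\otimes a)=\bL N(V)\otimes a^{\otimes p}\in\sE\otimes\cP(\cA)$. Any finite sum of objects of the form $V\otimes a$ is a retract of a single one. Theorem \ref{bgmn}(iii) finishes the proof.
\end{proof}

By Theorem \ref{bgmn}(i), we obtain pointed maps
\[\nu:K(\sE\otimes\cA)\to\Omega^\infty M(\cA)\to\Omega^\infty\Phi(\cA),\]
natural in $\sE$ and $\cA$. They are additive up to homotopy. Indeed, the law $N(a\oplus b)$ is the sum of $N(a)$, $N(b)$ and a law that factors through $\Ind$, and the composite of $\Ind$ with $M\to\Phi$ is null.

Naturality for $\cA\to\cC\otimes\cA\to\cS\otimes\cA$ shows that $\nu$ commutes with $\sigma$. So for every $i\in\Z$ we may define
\begin{equation}\label{nu}
\nu:\pi_i\bK(\sE)\cong\pi_{i+n}K(\sE\otimes\cS^n)\to\pi_{i+n}\Phi(\cS^n)\cong\pi_i\Phi(\cF),
\end{equation}
and the result is independent of the choice of $n\ge\max(0,-i)$.

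\begin{lemma}\label{loop}
For $i<0$ and $x\in\pi_i\bK(\sE)$, we have $\nu(x\{t\})=p\,\nu(x)\{t\}$. The left side is formed for $\sE[t^\pm]$.
\end{lemma}

\begin{proof}
Take $n=-i$, and represent $x$ by an object $V$ of $\sE\otimes\cS^n$. The automorphism $t\cdot\mathrm{id}_V$ over $\Z[t^\pm]$ is a free loop with class $x+x\{t\}$. The isomorphism of laws $N(W\otimes a)\cong N(W)\otimes N(a)$, for $W\in\cF$, extends to $\bL N$. Take $W=\cO$ with its automorphism $t$. We see that $\bL N$ carries the loop to $t^p\cdot\mathrm{id}_{\bL N(V)}$, whose class is $\nu(x)+p\,\nu(x)\{t\}$. The claim follows because $\nu$ is additive and $\sigma$ commutes with products.
\end{proof}

\section{\bf The upper bound for the denominators}

Let $\Fix,\Res:\cP(\cF)\to\cF$ send a lattice to its invariants and to its underlying group. Define
\[\tau=p\Fix-\Res:M(\cF)\to\bK(\sE).\]
We have $D(\cF)=BG_+\wedge\bK(\sE)$. The restriction of $\Fix$ to this spectrum is induced by collapsing $BG$ to a point. The restriction of $\Res$ is the action of the class of the regular representation in $\bK(\Z)^0(BG)$. So $\tau$ restricts to the action of $p-[\Z[G]]$, which is rationally null.

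The collapse map is a rational equivalence, so $D(\cF)\to M(\cF)$ is rationally split injective. Hence $\tau$ descends uniquely to a map
\[\bar\tau:\pi_i\Phi(\cF)\otimes\Q\to\pi_i\bK(\sE)\otimes\Q.\]
This map is natural in $\sE$ and commutes with multiplication by $\{t\}$.

\begin{proposition}\label{formula}
For $i\le0$ and $x\in\pi_i\bK(\sE)$, we have $\bar\tau\nu(x)=(p-1)\psi^p(x)$ in $\pi_i\bK(\sE)\otimes\Q$.
\end{proposition}

\begin{proof}
Let $i=0$. The law $\Fix\circ N$ is the strict polynomial functor $V\mapsto(V^{\otimes p})^G$. Counting orbits of words shows that its character is $(s_1^p+(p-1)s_p)/p$, where $s_j$ now denotes the $j$-th power sum. The character of $\Res\circ N$ is $s_1^p$. The claim follows from the proof of Theorem \ref{universal}.

For $i<0$ we use descending induction, for all $\sE$ at once. Lemma \ref{loop} gives
\[p\,\bar\tau\nu(x)\{t\}=\bar\tau\nu(x\{t\})=(p-1)\psi^p(x\{t\})=p(p-1)\psi^p(x)\{t\}.\]
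Now apply $\partial$.
\end{proof}

Let $\bar\rho$ be the reduced real regular representation of $G$. For $n\ge1$, the group $G$ acts freely on the unit sphere of $n\bar\rho$. The quotient $L_n$ is a lens space of dimension $n(p-1)-1$.

\begin{proposition}\label{lens}
For $x\in\pi_{-n}\bK(\sE)$, the class $\delta\nu(x)\in\pi_{-n-1}(BG_+\wedge\bK(\sE))$ comes from $\pi_{-n-1}(L_{n+}\wedge\bK(\sE))$.
\end{proposition}

\begin{proof}
By \eqref{nu}, the class $\sigma^n\nu(x)\in\pi_0\Phi(\cS^n)$ lifts to $M(\cS^n)$. So $\delta$ kills it. By naturality of $\sigma$, the class $\delta\nu(x)$ is killed by $\sigma^n:\Sigma^nD(\cF)\to D(\cS^n)$. It remains to identify this map.

Since $\bK$ is lax symmetric monoidal \cite{BGT2}, there is a natural $G$-equivariant product map $\bK(\sE)\wedge\bK(\cA)^{\wedge p}\to H(\cA^{\otimes p})$. The equivalence $\sigma$ for $H$ is multiplication by $\sigma(1)\in\pi_1\bK(\cS)$. So the class $\sigma^n(1):S^n\to\bK(\cS^n)$ induces an equivalence
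\[\bK(\sE)\wedge\big((S^n)^{\wedge p}\big)_{hG}\simeq D(\cS^n).\]
By naturality of the product map, $\sigma^n$ corresponds to the suspension map of extended powers. That map is induced by the diagonal $S^n\to(S^n)^{\wedge p}=S^n\wedge S^{n\bar\rho}$. Thus $\sigma^n$ is obtained by smashing $\Sigma^n\bK(\sE)$ with the second map in the cofiber sequence
\[L_{n+}\to BG_+\to(S^{n\bar\rho})_{hG}.\qedhere\]
\end{proof}

\begin{proof}[{\bf Proof of the upper bound in Theorem \ref{negthm}(ii)}]
Put $m=\lfloor n/2\rfloor$. Let $B$ be the $p$-localization of $\Sigma^\infty B\Sigma_p$. Its homology is $\Z/p$ in the degrees $2j(p-1)-1$, $j\ge1$, and zero otherwise. So $B$ is rationally trivial. Its minimal cell structure has one cell in each of the dimensions $2j(p-1)-1$ and $2j(p-1)$. Let $B_m$ be the $2m(p-1)$-skeleton, and let $c$ be the order of the identity map of $B_m$.

For odd $p$, the spectrum $B_m$ is built from $m$ mod $p$ Moore spectra, each with identity of order $p$. Hence $c$ divides $p^m$. For $p=2$ we have $B_m=\Sigma^\infty\mathbb{RP}^{2m}$. Toda \cite[Corollary 3 to Theorem 4.3]{To} proved that $c=2^{\phi(2m)}$, where $\phi(2m)$ counts the integers $0<s\le2m$ with $s\equiv0,1,2,4\pmod8$. So $c=2^m$ if $m\equiv0,3\pmod4$, and $c=2^{m+1}$ otherwise.

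Let $q:\Sigma^\infty BG_+\to B$ be induced by $G\subset\Sigma_p$. The dimension of $L_n$ is less than $2(m+1)(p-1)-1$. So the restriction of $q$ to $L_{n+}$ factors through $B_m$, and is killed by $c$.

Now localize all spectra at $p$. The class $p-[\Z[G]]$ is the restriction of the reduced class $p-[\Z^p]$ on $B\Sigma_p$. Hence there is a map of cofiber sequences, in which $\bK'$ is defined as a cofiber:
\[\begin{CD}
BG_+\wedge\bK(\sE)@>>>M(\cF)@>>>\Phi(\cF)@>{\delta}>>\Sigma BG_+\wedge\bK(\sE)\\
@V{q}VV@V{\tau}VV@V{\tau'}VV@V{q}VV\\
B\wedge\bK(\sE)@>>>\bK(\sE)@>>>\bK'@>>>\Sigma B\wedge\bK(\sE).
\end{CD}\]
The map $\bK(\sE)\to\bK'$ is a rational equivalence, and under it $\tau'$ induces $\bar\tau$.

Let $x\in\pi_{-n}\bK(\sE)$. Proposition \ref{lens} gives $c\,q\delta\nu(x)=0$. So $c\,\tau'\nu(x)$ lifts to $\pi_{-n}\bK(\sE)_{(p)}$. By Proposition \ref{formula}, and because $p-1$ is a $p$-local unit, the rational class $c\,\psi^p(x)$ lies in the image of $\pi_{-n}\bK(\sE)_{(p)}$. By construction it also lies in the image of $\pi_{-n}\bK(\sE)[1/p]$. Therefore it is integral.

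Thus $c\,\psi^p$ preserves the group of integral classes. For general $k$, factor $k$ into primes and use $\psi^k\psi^l=\psi^{kl}$. Since $m\equiv0,3\pmod4$ exactly when $n\equiv0,1,6,7\pmod8$, this gives the stated upper bounds.
\end{proof}

\section{\bf Examples}

For a finite CW complex $Y$, let $C(Y)$ be the ring of continuous complex functions on $Y$. We use the following theorem, which was stated by Rosenberg.

\begin{theorem}[Corti\~nas and Thom {\cite[Corollary 6.9]{CT}}]\label{CT}
For $n\ge0$, the group $\pi_{-n}\bK(C(Y))$ is naturally isomorphic to the connective complex K-theory group $ku^n(Y)$.
\end{theorem}

Iterating \eqref{bass} presents $\pi_{-n}\bK(C(Y))$ as a quotient of $K_0(C(Y)[t_1^\pm,\dots,t_n^\pm])$. The relations are the classes that come from a subring in which some variable occurs with exponents of one sign only. On this quotient, $\psi^k$ is $k^{-n}$ times the map induced by the operation on $K_0$.

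Restriction to the unit torus gives a $\lambda$-homomorphism from this $K_0$ to $KU^0(Y\times(S^1)^n)$. A relation goes to a class that extends over a disc in one coordinate. Such a class is pulled back along a projection to $Y\times(S^1)^{n-1}$, and the quotient by all these classes is $\widetilde{KU}{}^0(Y_+\wedge S^n)=KU^{-n}(Y)$. We obtain natural maps
\begin{equation}\label{realization}
r:\pi_{-n}\bK(C(Y))\to KU^{-n}(Y),\qquad r\psi^k=k^{-n}\psi^kr.
\end{equation}
They respect external products of representatives. Fix $k\ge2$.

\begin{example}\label{ex1}
Let $Y=S^1$. Glue the two ends of the trivial line bundle over $C([0,1])[t^\pm]$ by $t$. This gives an invertible module over $C(S^1)[t^\pm]$, which restricts to a line bundle of degree $\pm1$ on $S^1\times S^1$. Its class $x_1\in\pi_{-1}\bK(C(S^1))$ therefore maps to a generator of $KU^{-1}(S^1)=\Z$. The operation $\psi^k$ acts on this group by $k$.
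\end{example}

\begin{example}\label{ex2}
Let $Y=\mathbb{CP}^k$, and let $g:S^1\times S^1\to\mathbb{CP}^1\subset Y$ have degree one. The Atiyah--Hirzebruch spectral sequence shows that
\[g^*:ku^2(Y)\to ku^2(S^1\times S^1)=H^2(S^1\times S^1;\Z)\]
is onto. By Theorem \ref{CT} there is a class $x_2\in\pi_{-2}\bK(C(Y))$ with $g^*x_2=x_1\times x_1$.

Write $KU^0(Y)=\Z[u]/(u^{k+1})$, where $1+u$ is the Hopf bundle. Write $r(x_2)=f(u)\beta$, where $\beta$ is the Bott class. Pulling back along $g$ shows that $f(u)=\pm u+\cdots$. We have
\[\psi^kr(x_2)=k\,f\big((1+u)^k-1\big)\beta.\]
Let $p$ be a prime dividing $k$, and write $k=p^bk'$ with $p\nmid k'$. Modulo $p$, the polynomial $f((1+u)^k-1)$ has lowest term $\pm k'u^{p^b}$. This term is non-zero, since $p^b\le k$.
\end{example}

\begin{proof}[{\bf Proof of the lower bound, and of Theorem \ref{negthm}(iii)}]
Write $n=2m+e$ with $e\in\{0,1\}$. Put $Y=(\mathbb{CP}^k)^m\times(S^1)^e$, and let $x\in\pi_{-n}\bK(C(Y))$ be the external product of $m$ copies of $x_2$ and $e$ copies of $x_1$. The group $KU^{-n}(Y)$ is free abelian. By the two examples and the K\"unneth formula, $\psi^kr(x)=k^{m+e}z$, where $z$ is not divisible by any prime dividing $k$. So \eqref{realization} gives
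\[r(\psi^kx)=k^{-m}z.\]
Hence $d\,\psi^k(x)$ can be integral only if $k^m$ divides $d$. This completes the proof of (ii).

The same formula shows that $\psi^k(x)/k$ is not integral. In a $\lambda$-algebra with zero product, however, Newton's formula reads $\psi^k=(-1)^{k-1}k\lambda^k$. So no such structure on $\pi_{-n}\bK(C(Y))$ induces $\psi^k$. Finally, K-theory commutes with filtered colimits of rings, so $x$ comes from a finitely generated $\mathbb C$-subalgebra of $C(Y)$. By naturality, both conclusions hold for that subalgebra. This proves (iii).
\end{proof}

\end{document}
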